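\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*),font=\upshape}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Question}[Lemma]{Question}
\def\HH{\mathscr{H}}
\def\DD{\mathscr{D}}
\def\KK{\mathscr{K}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\phi{\varphi}
\newcommand{\ball}{\operatorname{ball}(H^\infty)}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ov}{\overline}

\title[Weighted composition operators and multipliers]{Weighted composition operators and multipliers on arbitrary de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

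\begin{document}

\begin{abstract}
We determine when a weighted composition operator with inner symbol maps one de Branges--Rovnyak space into another, with no assumption on the two spaces or on the weight. The identity symbol gives a description of the multipliers of every $\HH(b)$: a function $u\in H^\infty$ is a multiplier if and only if, for some $h\in H^\infty$, the function $|u-\ov h|^2/(1-|b|^2)$ is the density of a Carleson measure for $\HH(b)$. We also prove a Nehari theorem for products of two Hankel operators. For unweighted composition operators we obtain explicit criteria. They cover boundedness when the symbol is inner and $b$ is any non-extreme point, and boundedness, compactness and the Hilbert--Schmidt property when the symbol is analytic across the circle and $b$ forms a corona pair with its mate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the weighted composition operators $W_{u,\phi}f=u\cdot(f\circ\phi)$ between de Branges--Rovnyak spaces $\HH(b)$. Here $b$ lies in the closed unit ball of $H^\infty$, the symbol $\phi$ is an analytic self-map of the unit disk $\D$, and the weight $u$ is analytic on $\D$. For $u=1$ we get the composition operator $C_\phi$, and for $\phi(z)=z$ we get multiplication by $u$.

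By Littlewood's principle, $C_\phi$ always sends $\HH(b)$ into the Hardy space $H^2$. Much less is known when the target is again a de Branges--Rovnyak space. D.~Sarason and J.N.~Silva \cite{SS} treated a local Dirichlet space, which corresponds to $b(z)=(1+z)/2$. R.~Alhajj and E.~Fricain \cite{AF} characterized boundedness and compactness of $C_\phi$ on $\HH(b)$ for every rational $b$ which is not inner, and weights were added in \cite{FKMO}. These two papers rest on the fact that such a space is $H^2$ multiplied by a polynomial, up to finitely many dimensions. For inner $b$ and $\phi$, J.~Mashreghi and M.~Shabankhah \cite{MS} found the smallest model space containing $C_\phi\HH(b)$. For general $b$ and $\phi$, E.~Fricain, A.~Hartmann, W.T.~Ross and D.~Timotin \cite{FHRT} recently proved that $C_\phi\HH(b)\subseteq\HH(z(b\circ\phi))$. This exhibits one admissible target, but does not decide whether a prescribed target, such as $\HH(b)$ itself, is admissible.

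The case $\phi(z)=z$ is the older problem of describing the multipliers of $\HH(b)$. For extreme $b$, it was studied by B.~Lotto and D.~Sarason \cite{LS1} and by F.D.~Su\'arez \cite{Su} through Cauchy integrals. For non-extreme $b$, Lotto and Sarason \cite{LS2} reduced it to the boundedness of certain products of Hankel operators, which is itself a problem of Sarason \cite{Sa2,Zh}. Descriptions are known for special $b$, for instance rational ones \cite{FHR2}, and for the functions which multiply a whole family of spaces at once \cite{DM,MaS}. Multipliers between two model spaces are characterized in \cite{FHR1}.

The difficulty is that the norm of $\HH(b)$ is not given by an integral of $|f|^2$. It measures how well $\ov bf$ can be approximated on the unit circle $\T$ by an antianalytic function, and the best approximant of a product has no simple relation to those of its factors. We show that, for a bounded $W_{u,\phi}$ with $\phi$ inner, the approximants can be chosen coherently. All of them are then generated by a single function $v$, which plays the role of the weight outside the disk. This leads to our main result, Theorem~\ref{thm:main}. For \emph{arbitrary} $b_1$, $b_2$ and $u$, it characterizes the boundedness of $W_{u,\phi}:\HH(b_1)\to\HH(b_2)$ by a Carleson embedding and a pointwise bound, and it gives the norm up to a factor $3$. In particular (Theorem~\ref{thm:mult}), for every $b$, a function $u\in H^\infty$ is a multiplier of $\HH(b)$ if and only if there are $h\in H^\infty$ and $C>0$ such that
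\[
\int_\T |f|^2\,\frac{|u-\ov h|^2}{1-|b|^2}\,dm\leq C\|f\|_b^2,\qquad f\in\HH(b).
\]
As in Nehari's theorem, the criterion asserts the existence of an auxiliary function. Once that function is given, the inequality is of the type settled by the two weight theorem for the Hilbert transform \cite{LSSU,La}.

Our lifting step is an instance of the generalized Nehari theorem of S.~Treil and A.~Volberg \cite{TV} and of the relaxed commutant lifting theorem \cite{FFK}. We include a short proof by the usual isometry argument. What is specific to our problem is the choice of the space on which to lift, and the identification of the lifted operator.

Section~\ref{sec2} collects what we need about $\HH(b)$, and Section~\ref{sec3} proves the main theorem. In Section~\ref{sec4} we describe the multipliers, and we show that the Hankel product problem also reduces to the two weight inequality. Section~\ref{sec5} gives criteria for $C_\phi$ which involve no auxiliary function, first for inner symbols and then for symbols analytic across $\T$. As a by-product, we answer the two questions of \cite{AF}. We do not obtain a criterion in which $b$ and $\phi$ are both unrestricted.

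\section{Preliminaries on $\HH(b)$ spaces}\label{sec2}

\subsection{Definitions and notation}
Let $m$ be normalized Lebesgue measure on $\T$, let $L^2=L^2(m)$ and $H^2_-=L^2\ominus H^2$, and let $P_+$ and $P_-$ be the projections onto $H^2$ and $H^2_-$. We write $T_\psi f=P_+(\psi f)$, $S^*=T_{\ov z}$ and $k_\lambda(z)=(1-\ov\lambda z)^{-1}$.

Throughout, $b$, $b_1$, $b_2$ belong to $\ball$ and are not unimodular constants. The space $\HH(b)$ is the range of $(I-T_bT_{\ov b})^{1/2}$ with the range norm $\|\cdot\|_b$, and $\HH(\ov b)$ is defined in the same way from $(I-T_{\ov b}T_b)^{1/2}$. We refer to \cite{Sa,FM} for the facts recalled in this subsection. The reproducing kernel of $\HH(b)$ at $0$ is $k_0^b=1-\ov{b(0)}b$, which is invertible in $H^\infty$. Put
\[
\Delta=(1-|b|^2)^{1/2}\quad\text{on }\T.
\]
If $b$ is non-extreme, that is, $\log\Delta\in L^1$, let $a$ be its pythagorean mate, the outer function with $|a|=\Delta$ and $a(0)>0$. {\bf If $b$ is extreme, we set $a=\Delta$.} The objects attached to $b_j$ carry the index $j$.

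We have $I-T_{\ov b}T_b=T_{|a|^2}$ and $I-T_bT_{\ov b}=T_{|a|^2}+P_+bP_-\ov b$ on $H^2$. By Douglas' lemma,
\begin{equation}\label{eq:range}
\HH(\ov b)=\{P_+(\ov ag):g\in L^2\},\qquad
\HH(b)=\{P_+(\ov ag+bh):g\in L^2,\ h\in H^2_-\},
\end{equation}
and the norms are the minima of $\|g\|_2$ and of $(\|g\|_2^2+\|h\|_2^2)^{1/2}$ over all representations. A function $f\in H^2$ belongs to $\HH(b)$ if and only if $T_{\ov b}f\in\HH(\ov b)$, and then
\begin{equation}\label{eq:norm}
\|f\|_b^2=\|f\|_2^2+\|T_{\ov b}f\|_{\ov b}^2.
\end{equation}

Suppose that $b$ is non-extreme. Then $\HH(b)$ contains the space $\Hol(\ov\D)$ of functions analytic near $\ov\D$. If $(a,b)$ is a \emph{corona pair}, meaning that $\inf_\D(|a|+|b|)>0$, then $\HH(b)=\HH(\ov b)$ with equivalent norms. Rational pairs are corona pairs. So are all the pairs with $b$ outer and $\Delta\leq1/2$, so this condition imposes no regularity on $\Delta$.

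\subsection{A description of $\HH(b)$ by pairs of functions}
Let $\DD(b)$ be the closed subspace of $H^2\oplus L^2$ formed by the pairs $x=(f,g)$ such that $g=0$ a.e.\ on $\{\Delta=0\}$ and
\[
Jx:=\ov bf-\ov ag\in H^2_-.
\]
Up to a unimodular factor in the second coordinate, this is the Sz.-Nagy--Foias model space of $b$. When $b$ is non-extreme it is strictly larger than $\HH(b)$, and we shall use the extra room.

\begin{Lemma}\label{lem:pairs}
The following assertions hold.
\begin{enumerate}
\item A function $f$ belongs to $\HH(b)$ if and only if $(f,g)\in\DD(b)$ for some $g$, and $\|f\|_b$ is the minimal norm of such a pair.
\item If $b$ is extreme, then $g$ is determined by $f$. If $b$ is non-extreme, the possible $g$ form a set $f^++H^2_-$ with a unique $f^+\in H^2$, and $\|f\|_b^2=\|f\|_2^2+\|f^+\|_2^2$.
\item If $\phi\in\ball$ and $(f,g)\in\DD(b)$, then $(T_{\ov\phi}f,\ov\phi g)\in\DD(b)$. Hence $T_{\ov\phi}$ is a contraction on $\HH(b)$, and $(T_{\ov\phi}f)^+=T_{\ov\phi}f^+$ in the non-extreme case.
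\item The pair $x_0=(S^*b,-\ov za)$ belongs to $\DD(b)$, and $Jx_0=\ov{zk_0^b}$.
\item If $g\in L^2$ vanishes on $\{\Delta=0\}$ and $h=P_+(\ov ag)$, then $(bh,g-ah)$ belongs to $\DD(b)$ and has norm at most $\|g\|_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertion (a) restates \eqref{eq:range} and \eqref{eq:norm}. For (b), suppose that $g\in L^2$ and $\ov ag\in H^2_-$. If $b$ is extreme, then $\log|ag|\notin L^1$, so $ag=0$. If $b$ is non-extreme, then $g\in H^2_-$ because $a$ is outer; conversely, $\ov aH^2_-\subseteq H^2_-$. Assertion (c) follows from
\[
\ov b\,T_{\ov\phi}f-\ov a\,\ov\phi g=\ov\phi Jx-\ov bP_-(\ov\phi f)\in H^2_-.
\]
For (d), we have $Jx_0=\ov z(|b|^2-b(0)\ov b+|a|^2)=\ov z(1-b(0)\ov b)$. In (e), the image of the pair under $J$ is $h-\ov ag\in H^2_-$, and its squared norm is $\|g\|_2^2-\|h\|_2^2$.
\end{proof}

\subsection{Carleson weights and the Aleksandrov operator}
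We use the conventions $0/0=0\cdot\infty=0$ and $c/0=\infty$ for $c>0$. A measurable function $\omega:\T\to[0,\infty]$ is a \emph{Carleson weight} for $\HH(b)$ if, for some $C\geq0$,
\begin{equation}\label{eq:carleson}
\int_\T|f|^2\omega\,dm\leq C^2\|f\|_b^2,\qquad f\in\HH(b).
\end{equation}
Taking $f=k_0^b$ shows that $\omega$ is then integrable.

\begin{Lemma}\label{lem:carleson}
If $\omega$ satisfies \eqref{eq:carleson}, then $\Delta^2\omega\leq C^2$ a.e.
\end{Lemma}

\begin{proof}
Let $g\in L^2$ and $f_n=P_+(\ov az^ng)$. Then $\|f_n\|_b\leq\|g\|_2$ by \eqref{eq:range}, and $\ov z^nf_n\to\ov ag$ in $L^2$. Fatou's lemma along a subsequence gives $\int|g|^2\Delta^2\omega\,dm\leq C^2\|g\|_2^2$.
\end{proof}

Let $\phi$ be a nonconstant inner function. The image of $m$ under $\phi$ is the harmonic measure at $\phi(0)$. Hence $g\mapsto g\circ\phi$ is well defined and bounded on $L^2$, and on $H^2$ it agrees with $C_\phi$. For measurable $w:\T\to[0,\infty]$, the function $A_\phi w$ is defined a.e.\ by
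\begin{equation}\label{eq:aleks}
\int_\T(g\circ\phi)\,w\,dm=\int_\T g\,A_\phi w\,dm\qquad\text{for all measurable }g\geq0.
\end{equation}
By Aleksandrov's disintegration theorem \cite{CMR}, $A_\phi w(\alpha)=\int w\,d\sigma_\alpha$, where the $\sigma_\alpha$ are the Clark measures of $\phi$. For a finite Blaschke product this reads
\begin{equation}\label{eq:finite}
A_\phi w(\alpha)=\sum_{\phi(\zeta)=\alpha}\frac{w(\zeta)}{|\phi'(\zeta)|}.
\end{equation}

\section{A characterization of boundedness for inner symbols}\label{sec3}

In this section, $\phi$ is a nonconstant inner function, $u$ is analytic on $\D$, and $W=W_{u,\phi}$. By the closed graph theorem, $W:\HH(b_1)\to\HH(b_2)$ is bounded as soon as $W\HH(b_1)\subseteq\HH(b_2)$. We write $\DD_j=\DD(b_j)$ and
\[
\DD_1'=\{x\in\DD_1:zx\in\DD_1\}=\{x\in\DD_1:\widehat{J_1x}(-1)=0\}.
\]

\subsection{A lifting lemma}

\begin{Lemma}\label{lem:lift}
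Assume that $W:\HH(b_1)\to\HH(b_2)$ is a contraction. Then there is a linear map $B:\DD_1\to L^2$ such that
\begin{enumerate}
\item for every $x=(f,g)\in\DD_1$, the pair $(Wf,Bx)$ belongs to $\DD_2$ and has norm at most $\|x\|$;
\item $B(zx)=\phi Bx$ for every $x\in\DD_1'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Note that $W(zf)=\phi Wf$, so that $T_{\ov\phi}W(zf)=Wf$.

If $b_2$ is extreme, let $Bx$ be the unique function with $(Wf,Bx)\in\DD_2$. Then (a) holds. For $x\in\DD_1'$, Lemma~\ref{lem:pairs}(c) shows that $(Wf,\ov\phi B(zx))\in\DD_2$, and (b) follows by uniqueness.

Assume now that $b_2$ is non-extreme. For $x=(f,g)\in\DD_1$, put
\[
Ax=(Wf)^+,\qquad q(x)=\|x\|^2-\|Wf\|_2^2-\|Ax\|_2^2 .
\]
Then $q$ is a nonnegative quadratic form. Let $\KK$ be the Hilbert space obtained from $(\DD_1,q)$ by separation and completion, and let $[x]$ be the class of $x$.

For $x\in\DD_1'$, Lemma~\ref{lem:pairs}(c) gives $Ax=T_{\ov\phi}A(zx)$. Therefore
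\[
A(zx)=\phi Ax+\Gamma x,
\]
where $\Gamma x$ is the projection of $A(zx)$ onto $K_\phi=H^2\ominus\phi H^2$. Since $\|zx\|=\|x\|$ and $\|W(zf)\|_2=\|Wf\|_2$, it follows that
\[
q(x)=\|\Gamma x\|_2^2+q(zx),\qquad x\in\DD_1'.
\]
So $[x]\mapsto(\Gamma x,[zx])$ is a well defined isometry on a linear subspace of $\KK$. Extend it to a contraction $(G,R):\KK\to K_\phi\oplus\KK$, and define
\[
Yx=\sum_{n\geq0}\ov\phi^{\,n+1}\,GR^n[x],\qquad x\in\DD_1.
\]
The spaces $\ov\phi^{\,n+1}K_\phi$, $n\geq0$, are mutually orthogonal subspaces of $H^2_-$. Moreover $\|GR^n[x]\|^2\leq\|R^n[x]\|^2-\|R^{n+1}[x]\|^2$. Hence the series converges, $Yx\in H^2_-$ and $\|Yx\|_2^2\leq q(x)$. By Lemma~\ref{lem:pairs}(b), the map $B=A+Y$ satisfies (a). For $x\in\DD_1'$ we have $\phi Yx=\Gamma x+Y(zx)$, whence
\[
B(zx)=\phi Ax+\Gamma x+Y(zx)=\phi Bx.\qedhere
\]
\end{proof}

\subsection{The main theorem}
To $u\in H^2$ and $v\in\phi H^2_-$ we associate the functions
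\[
\xi_v=\ov{b_2}\,u-v\,\ov{b_1\circ\phi},\qquad
\omega_v=A_\phi\Big(|u|^2+\frac{|\xi_v|^2}{\Delta_2^2}\Big),\qquad
\rho_v=\Delta_1^2\,A_\phi\Big(\frac{|v|^2}{\Delta_2^2}\Big).
\]

\begin{Theorem}\label{thm:main}
Let $b_1,b_2\in\ball$, let $\phi$ be a nonconstant inner function, and let $u$ be analytic on $\D$. The following assertions are equivalent:
\begin{enumerate}
\item[$(i)$] $W_{u,\phi}:\HH(b_1)\to\HH(b_2)$ is bounded;
\item[$(ii)$] $u\in H^2$, and there is $v\in\phi H^2_-$ such that $\omega_v$ is a Carleson weight for $\HH(b_1)$ and $\rho_v\in L^\infty$.
\end{enumerate}
If $C_1(v)$ is the least constant in \eqref{eq:carleson} for $\omega_v$ and $b_1$, and $C_2(v)=\|\rho_v\|_\infty^{1/2}$, then
\[
\|W_{u,\phi}\|\leq\inf_v\big(C_1(v)+C_2(v)\big)\leq3\|W_{u,\phi}\|.
\]
\end{Theorem}

\begin{proof}
Let $u\in H^2$, $v\in\phi H^2_-$ and $x=(f,g)\in\DD_1$. We shall use the identity
\begin{equation}\label{eq:identity}
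\ov{b_2}\,Wf-v\cdot(J_1x)\circ\phi=\xi_v\cdot(f\circ\phi)+v\cdot(\ov{a_1}g)\circ\phi .
\end{equation}
Since $(J_1x)\circ\phi\in\ov{\phi H^2}$, we also have
\begin{equation}\label{eq:H1}
v\cdot(J_1x)\circ\phi\in\ov{zH^1}.
\end{equation}

$(ii)\implies(i)$: let $f\in\HH(b_1)$, and choose $x=(f,g)\in\DD_1$ with $\|x\|=\|f\|_{b_1}$. By \eqref{eq:aleks},
\begin{align*}
\int_\T|f\circ\phi|^2\Big(|u|^2+\frac{|\xi_v|^2}{\Delta_2^2}\Big)dm&\leq C_1(v)^2\|f\|_{b_1}^2,\\
\int_\T|(a_1g)\circ\phi|^2\,\frac{|v|^2}{\Delta_2^2}\,dm&\leq C_2(v)^2\|g\|_2^2.
\end{align*}
Thus $Wf\in H^1\cap L^2=H^2$, and the right-hand side of \eqref{eq:identity} equals $\ov{a_2}\,\widetilde g$ for a function $\widetilde g\in L^2$ vanishing on $\{\Delta_2=0\}$. Moreover, $\|(Wf,\widetilde g)\|\leq(C_1(v)+C_2(v))\|f\|_{b_1}$. By \eqref{eq:identity} and \eqref{eq:H1},
\[
\ov{b_2}\,Wf-\ov{a_2}\,\widetilde g\in L^2\cap\ov{zH^1}=H^2_-.
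\]
So $(Wf,\widetilde g)\in\DD_2$, and $\|W\|\leq C_1(v)+C_2(v)$ by Lemma~\ref{lem:pairs}(a).

$(i)\implies(ii)$: the case $u=0$ is trivial, so we may assume that $\|W\|=1$. Since $u\cdot(k_0^{b_1}\circ\phi)\in H^2$ and $k_0^{b_1}$ is invertible in $H^\infty$, we have $u\in H^2$. Let $B$ be given by Lemma~\ref{lem:lift}, and put
\[
Lx=\ov{b_2}\,Wf-\ov{a_2}\,Bx\in H^2_-,\qquad x=(f,g)\in\DD_1.
\]
Then $L(zx)=\phi Lx$ for $x\in\DD_1'$.

First, we identify $L$. With $x_0\in\DD_1$ as in Lemma~\ref{lem:pairs}(d), define
\[
v=\frac{Lx_0}{(J_1x_0)\circ\phi}=\frac{\phi\,Lx_0}{\ov{k_0^{b_1}\circ\phi}}\in\phi H^2_-,
\qquad L'x=Lx-v\cdot(J_1x)\circ\phi.
\]
The linear map $L'$ takes its values in $\ov{zH^1}$, vanishes at $x_0$, and satisfies $L'(zx)=\phi L'x$ on $\DD_1'$. Let $x\in\DD_1$. As $\widehat{J_1x_0}(-1)=1-|b_1(0)|^2\neq0$, there is a scalar $c$ with $x-cx_0\in\DD_1'$. Hence
\[
L'x=L'(x-cx_0)=\ov\phi\,L'\big(z(x-cx_0)\big).
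\]
This shows that $L'\DD_1\subseteq\ov\phi\,L'\DD_1$. By iteration, $\ov{L'x}\in\bigcap_n\phi^nH^1=\{0\}$. So $L'=0$, and \eqref{eq:identity} becomes
\begin{equation}\label{eq:B}
\ov{a_2}\,Bx=\xi_v\cdot(f\circ\phi)+v\cdot(\ov{a_1}g)\circ\phi,\qquad x=(f,g)\in\DD_1.
\end{equation}

Second, we separate the two terms of \eqref{eq:B}. Let $g\in L^2$ vanish on $\{\Delta_1=0\}$, and put
\[
h_n=P_+(\ov{a_1}\,\ov z^ng),\qquad x_n=(b_1h_n,\ \ov z^ng-a_1h_n),\qquad n\geq1.
\]
By Lemma~\ref{lem:pairs}(e), $x_n\in\DD_1$ and $\|Bx_n\|_2\leq\|x_n\|\leq\|g\|_2$. Since $h_n\to0$ in $L^2$, we have $h_n\circ\phi\to0$ a.e.\ along a subsequence. Along this subsequence, \eqref{eq:B} gives
\[
\Delta_2|Bx_n|\longrightarrow|v|\,|(a_1g)\circ\phi|\quad\text{a.e.}
\]
In particular, the limit vanishes a.e.\ on $\{\Delta_2=0\}$. By \eqref{eq:aleks} and Fatou's lemma,
\begin{equation}\label{eq:rho}
\int_\T|g|^2\rho_v\,dm=\int_\T|(a_1g)\circ\phi|^2\,\frac{|v|^2}{\Delta_2^2}\,dm\leq\|g\|_2^2.
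\end{equation}
As $\rho_v=0$ on $\{\Delta_1=0\}$, we conclude that $C_2(v)\leq1$.

Finally, let $f\in\HH(b_1)$ and $x=(f,g)\in\DD_1$ with $\|x\|=\|f\|_{b_1}$. By \eqref{eq:B} and \eqref{eq:rho}, $\xi_v\cdot(f\circ\phi)=0$ a.e.\ on $\{\Delta_2=0\}$, and
\[
\Big(\int_\T|f\circ\phi|^2\Big(|u|^2+\frac{|\xi_v|^2}{\Delta_2^2}\Big)dm\Big)^{1/2}\leq\|(Wf,Bx)\|+\|g\|_2\leq2\|f\|_{b_1}.
\]
By \eqref{eq:aleks}, this means that $C_1(v)\leq2$.
\end{proof}

\begin{Corollary}\label{cor:pointwise}
If $\phi$ is a nonconstant inner function and $W_{u,\phi}:\HH(b_1)\to\HH(b_2)$ is bounded, then $\Delta_1^2\,A_\phi(|u|^2/\Delta_2^2)\in L^\infty$.
\end{Corollary}

\begin{proof}
Let $v$ be given by Theorem~\ref{thm:main}. We have
\[
\frac{|u|^2}{\Delta_2^2}=|u|^2+\frac{|b_2u|^2}{\Delta_2^2}\leq|u|^2+\frac{2|\xi_v|^2+2|v|^2}{\Delta_2^2}.
\]
So the function in question is at most $2\Delta_1^2\omega_v+2\rho_v$, and Lemma~\ref{lem:carleson} applies.
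\end{proof}

\begin{Remark}
If $b_1$ and $b_2$ are inner, condition $(ii)$ forces $\xi_v=0$. It then says that $u$ lies in the kernel of the Toeplitz operator with symbol $\ov{\phi b_2}\,(b_1\circ\phi)$ and that $A_\phi(|u|^2)$ is a Carleson weight for $\HH(b_1)$. For $\phi(z)=z$, this is the criterion of \cite{FHR1}. For any $b_1$, the choice $u=1$, $b_2=z(b_1\circ\phi)$, $v=\ov z$ gives the inclusion of \cite{FHRT} in the case of inner symbols.
\end{Remark}

\section{Multipliers and products of Hankel operators}\label{sec4}

\subsection{The multipliers of $\HH(b)$}
Let $\mathfrak M(\HH(b))$ be the algebra of analytic functions $u$ on $\D$ with $u\HH(b)\subseteq\HH(b)$. It is contained in $H^\infty$, since each $\ov{u(\lambda)}$ is an eigenvalue of the adjoint of the multiplication operator.

\begin{Theorem}\label{thm:mult}
Let $b\in\ball$ and $u\in H^\infty$. The following assertions are equivalent:
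\begin{enumerate}
\item[$(i)$] $u\in\mathfrak M(\HH(b))$;
\item[$(ii)$] there is $h\in H^\infty$ such that $\dfrac{|u-\ov h|^2}{1-|b|^2}$ is a Carleson weight for $\HH(b)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} with $b_1=b_2=b$ and $\phi(z)=z$. Then $A_\phi$ is the identity and $v=\ov h$ with $h\in H^2$. We get
\[
\omega_v=|u|^2+\frac{|b|^2|u-\ov h|^2}{\Delta^2},\qquad\rho_v=|h|^2\,\mathbf 1_{\{\Delta>0\}}.
\]
Bounded weights are Carleson weights, so $(ii)$ implies $(i)$. Conversely, assume that $\omega_v$ is a Carleson weight and that $\rho_v$ is bounded. Since $\omega_v<\infty$ a.e., we have $\ov h=u$ on $\{\Delta=0\}$. Hence $h\in H^\infty$, and $|u-\ov h|^2/\Delta^2\leq\omega_v+|u-\ov h|^2$ is a Carleson weight.
\end{proof}

\begin{Remark}
If $b$ is extreme, $h$ is unique, and Theorem~\ref{thm:mult} is essentially a reformulation of results of \cite{LS1,Su}. The new case is the non-extreme one, where $h$ has to be selected. For $b(z)=(1+z)/2$, one can take for $\ov h$ the constant $u(1)$, and one recovers the equality $\mathfrak M(\HH(b))=H^\infty\cap\HH(b)$ of \cite{FHR2}.
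\end{Remark}

\begin{Remark}\label{rem:twoweight}
Let $\sigma$ be the Clark measure of $b$ at $1$. The map $g\mapsto(1-b)\int g(\zeta)(1-\ov\zeta z)^{-1}d\sigma(\zeta)$ is a coisometry of $L^2(\sigma)$ onto $\HH(b)$ \cite{Sa}. So $\omega$ is a Carleson weight exactly when the Cauchy transform is bounded from $L^2(\sigma)$ to $L^2(|1-b|^2\omega\,dm)$. The second measure has no atoms, and such inequalities are characterized by an $A_2$ condition and by testing on arcs \cite{LSSU,La,LSSUW}. This applies to the Carleson conditions in Theorems~\ref{thm:main} and~\ref{thm:mult}. Our proofs do not use these results.
\end{Remark}

\subsection{A Nehari theorem for Hankel products}
The criterion of \cite{LS2} involves Hankel products in which one symbol is bounded. The principle behind Theorem~\ref{thm:mult} holds for all Hankel products. For $f\in L^2$, let $H_fp=P_-(fp)$ on analytic polynomials $p$. This operator depends only on the class $f+H^2$.

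We use one-step extensions, as in S.~Parrott's proof of Nehari's theorem. Parrott's theorem \cite{Pa} states that if the second row and the second column of a $2\times2$ operator matrix have norm at most $C$, then the upper left entry can be chosen so that the whole matrix has norm at most $C$.

\begin{Theorem}\label{thm:hankel}
Let $f,g\in L^2$ and $C\geq0$. The following assertions are equivalent:
\begin{enumerate}
\item[$(i)$] $|\langle H_gp,H_fq\rangle|\leq C\|p\|_2\|q\|_2$ for all analytic polynomials $p,q$;
\item[$(ii)$] there are $f_1\in f+H^2$ and $g_1\in g+H^2$ such that
\[
|\langle P_-(g_1p),f_1q\rangle|\leq C\|p\|_2\|q\|_2
\]
for all trigonometric polynomials $p,q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly $(ii)$ implies $(i)$. For the converse, we may assume that $H_f\neq0$ and $H_g\neq0$, since otherwise $f_1=0$ or $g_1=0$ works. Put $x_j=\widehat g(-1-j)$ and $y_k=\widehat f(-1-k)$ for $j,k\geq0$. Then $(i)$ says that the matrix
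\begin{equation}\label{eq:Lambda}
\Lambda_{j,k}=\sum_{n\geq0}x_{j+n}\ov{y_{k+n}},
\end{equation}
indexed by $j,k\geq0$, has norm at most $C$.

Suppose that $x=(x_j)_{j\geq j_0}$ and $y=(y_k)_{k\geq k_0}$ are nonzero $\ell^2$ sequences for which \eqref{eq:Lambda}, indexed by $j\geq j_0$, $k\geq k_0$, has norm at most $C$. Adjoin a term $x_{j_0-1}=t$, and let $\Lambda'$ be the resulting matrix, which has one more row. It satisfies
\[
\Lambda'_{j,k}=x_j\ov{y_k}+\Lambda_{j+1,k+1},\qquad j\geq j_0-1,\ k\geq k_0.
\]
On the hyperplane $y^\perp$, the operator $\Lambda'$ therefore acts as a submatrix of $\Lambda$, and has norm at most $C$. Its rows of index $j\geq j_0$ form $\Lambda$ itself. The remaining entry, the new row applied to $y/\|y\|$, equals $t\|y\|$ plus a constant, so it can be given any value. By Parrott's theorem, some $t$ gives $\|\Lambda'\|\leq C$. By symmetry, we can also adjoin a term $y_{k_0-1}$.

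Alternating the two steps, we obtain sequences indexed by $\mathbb Z$ for which \eqref{eq:Lambda} has norm at most $C$ on $\ell^2(\mathbb Z)$. The nonzero rank one matrix $x_j\ov{y_k}=\Lambda_{j,k}-\Lambda_{j+1,k+1}$ is then bounded, so $x,y\in\ell^2(\mathbb Z)$. Put $g_1=\sum_jx_jz^{-1-j}$ and $f_1=\sum_ky_kz^{-1-k}$. Then $\langle P_-(g_1z^j),f_1z^k\rangle=\Lambda_{j,k}$ for all $j,k\in\mathbb Z$, which gives $(ii)$.
\end{proof}

Assertion $(ii)$ is the two weight inequality for $P_-$ and the measures $|g_1|^2dm$ and $|f_1|^2dm$. Thus $H_f^*H_g$ is bounded if and only if the two Hankel operators have symbols whose squared moduli satisfy the $A_2$ and testing conditions of \cite{LSSU,La}.

\section{Explicit criteria for composition operators}\label{sec5}

\subsection{Inner symbols}
When $u=1$ and the target is non-extreme, the function $v$ can be eliminated. We need the discrete form, due to Z.~Harper \cite{Ha}, of a theorem of B.~Jacob and J.R.~Partington \cite{JP}. In dual form it reads as follows. If $T$ is a contraction on a Hilbert space and $y$ is a vector, then
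\begin{equation}\label{eq:weiss}
\sup_{\lambda\in\D}(1-|\lambda|^2)\|(I-\lambda T)^{-1}y\|^2<\infty\ \implies\ \Big\|\sum_nc_nT^ny\Big\|^2\leq C\sum_n|c_n|^2
\end{equation}
for some $C$ and all finite sequences $(c_n)_{n\geq0}$. Write $Q_\lambda b=(b-b(\lambda))/(z-\lambda)$.

\begin{Theorem}\label{thm:inner}
Let $b_1,b_2\in\ball$ with $b_2$ non-extreme, and let $\phi$ be a nonconstant inner function with Clark measures $\sigma_\alpha$. Then $C_\phi:\HH(b_1)\to\HH(b_2)$ is bounded if and only if the two following conditions hold:
\begin{enumerate}
\item $\displaystyle\operatorname*{ess\,sup}_{\alpha\in\T}\,(1-|b_1(\alpha)|^2)\int_\T\frac{d\sigma_\alpha}{1-|b_2|^2}<\infty$;
\item each $(Q_\lambda b_1)\circ\phi$ lies in $\HH(b_2)$, and $\displaystyle\sup_{\lambda\in\D}(1-|\lambda|^2)\|(Q_\lambda b_1)\circ\phi\|_{b_2}^2<\infty$.
\end{enumerate}
If $b_1$ is non-extreme and $(a_1,b_1)$ is a corona pair, then \textup{(a)} alone is sufficient.
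\end{Theorem}

\begin{proof}
Condition (a) is necessary by Corollary~\ref{cor:pointwise}. Since $Q_\lambda b_1=P_+(b_1/(z-\lambda))$, formula \eqref{eq:range} gives $\|Q_\lambda b_1\|_{b_1}^2\leq(1-|\lambda|^2)^{-1}$. So (b) is necessary.

Assume (a), and let $g\in L^2$. The function $P_-(\ov{a_1}g)\circ\phi$ belongs to $\ov{H^2}$. Hence $P_+(\ov{a_1}g)\circ\phi$ differs from $P_+((\ov{a_1}g)\circ\phi)$ by a constant. By (a) and \eqref{eq:aleks}, $(\ov{a_1}g)\circ\phi\in\ov{a_2}L^2$. As $\HH(b_2)$ contains the constants, \eqref{eq:range} yields $C_\phi\HH(\ov{b_1})\subseteq\HH(b_2)$. This proves the last assertion of the theorem.

Assume (b) as well. By \eqref{eq:range}, it remains to show that $P_+(b_1h)\circ\phi\in\HH(b_2)$ for every $h\in H^2_-$. The contraction $T_{\ov\phi}$ of $\HH(b_2)$ preserves the constants, so it induces a contraction $T$ on $\HH(b_2)/\C$. Let $y$ be the class of $(S^*b_1)\circ\phi=(Q_0b_1)\circ\phi$. For $f\in H^2$ we have
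\[
T_{\ov\phi}(f\circ\phi)=(S^*f)\circ\phi+f(0)\ov{\phi(0)}.
\]
It follows that $P_+(b_1\ov z^{n+1})\circ\phi=(S^{*(n+1)}b_1)\circ\phi$ belongs to $\HH(b_2)$ and has class $T^ny$. Since $(I-\lambda S^*)Q_\lambda b_1=S^*b_1$, it also follows that $(Q_\lambda b_1)\circ\phi$ has class $(I-\lambda T)^{-1}y$.

By (b) and \eqref{eq:weiss}, for a finite sum $h=\sum c_n\ov z^{n+1}$, the class of $P_+(b_1h)\circ\phi$ has norm at most a constant times $\|h\|_2$. The value of this function at $0$ obeys the same bound. Hence $\|P_+(b_1h)\circ\phi\|_{b_2}\leq C\|h\|_2$, and we conclude by density.
\end{proof}

Combining Theorem~\ref{thm:inner} with \eqref{eq:finite}, we get the following.

\begin{Corollary}
Let $(a,b)$ be a corona pair and let $\phi$ be a nonconstant finite Blaschke product. Then $C_\phi$ is bounded on $\HH(b)$ if and only if $(a\circ\phi)/a\in L^\infty(\T)$.
\end{Corollary}

\subsection{Symbols analytic across the circle}
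Let $b$ be non-extreme and put $\Phi=b/a$. Let $\phi\in\Hol(\ov\D)$ be a self-map of $\D$ which is not a finite Blaschke product. The set
\[
Z=\{\zeta\in\T:|\phi(\zeta)|=1\}
\]
is finite, and $\phi'\neq0$ on $Z$ by the Julia--Carath\'eodory theorem. For $\zeta\in Z$, let $\theta_\zeta$ be the local inverse of $\phi$ which sends $\phi(\zeta)$ to $\zeta$. Choose closed arcs $I_\zeta\subseteq\T$ centered at $\phi(\zeta)$, so small that the sets $\theta_\zeta(I_\zeta)$ are defined, pairwise disjoint and do not contain $0$. For $\alpha\in I_\zeta\setminus\{\phi(\zeta)\}$ we have $|\theta_\zeta(\alpha)|>1$, so that
\[
\psi_\zeta(\alpha):=1/\ov{\theta_\zeta(\alpha)}\in\D.
\]
Define a measure $\nu=\sum_{\zeta\in Z}\nu_\zeta$ on $\D$ by
\[
\nu_\zeta(F)=\int_{\psi_\zeta^{-1}(F)}\Delta(\alpha)^2\big(1+|\Phi(\psi_\zeta(\alpha))|^2\big)\,dm(\alpha).
\]
For a corona pair, the integrand is comparable to $|a(\alpha)/a(\psi_\zeta(\alpha))|^2$.

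The embedding $H^2\to L^2(\nu)$ is bounded if and only if $\nu$ is a Carleson measure, and compact if and only if $\nu$ is a vanishing Carleson measure \cite{Ga,Po}. It is Hilbert--Schmidt if and only if $\int(1-|w|^2)^{-1}d\nu(w)<\infty$. The proof below starts from a residue computation, as in the adjoint formula of \cite{HMR}.

\begin{Theorem}\label{thm:analytic}
With the above notation, $C_\phi:\HH(\ov b)\to\HH(b)$ is bounded (respectively compact, Hilbert--Schmidt) if and only if the embedding $H^2\to L^2(\nu)$ is. Consequently, this condition is necessary for $C_\phi$ to have the same property on $\HH(b)$, and it is sufficient when $(a,b)$ is a corona pair. If $Z=\emptyset$, then $C_\phi$ is of trace class on $\HH(b)$ for every non-extreme $b$.
\end{Theorem}

\begin{proof}
Put $c_\zeta(\alpha)=\alpha\theta_\zeta'(\alpha)/\theta_\zeta(\alpha)$, which is continuous and does not vanish on $I_\zeta$. Define
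\[
e(\alpha,z)=\frac1{1-\ov\alpha\phi(z)}-\sum_{\zeta\in Z}\mathbf 1_{I_\zeta}(\alpha)\,c_\zeta(\alpha)\,k_{\psi_\zeta(\alpha)}(z),\qquad\alpha\in\T.
\]
We claim that $e$ is bounded, and analytic in $z$, near each point $(\alpha_0,z_0)$ of $\T\times\ov\D$. If $\phi(z_0)\neq\alpha_0$, this is true of every term. Otherwise $z_0=\zeta\in Z$, and $\alpha_0$ is the center of $I_\zeta$. Only the first term and the term of index $\zeta$ are then singular. With $w=\theta_\zeta(\alpha)$, their difference is
\[
\alpha\Big(\frac1{\phi(w)-\phi(z)}-\frac1{\phi'(w)(w-z)}\Big),
\]
which is analytic in $(w,z)$ near $(\zeta,\zeta)$. By compactness, there is $r>1$ such that $e$ is bounded and analytic in $z$ on $\T\times r\D$.

For $G\in L^2$, put $EG(z)=\int G(\alpha)e(\alpha,z)\,dm(\alpha)$. The $n$-th Taylor coefficient of $EG$ is $O(r^{-n}\|G\|_2)$. For $1<s<r$, the inclusion $H^\infty(s\D)\subseteq\HH(b)$ is bounded by the closed graph theorem, so $\|z^n\|_b=O(s^n)$. Hence $E:L^2\to\HH(b)$ is of trace class. If $Z=\emptyset$, Cauchy's formula gives $C_\phi=E$ on $\HH(b)$, which proves the last assertion.

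In general, Cauchy's formula gives, for $g\in L^2$,
\[
C_\phi P_+(\ov ag)=Vg+E(\ov ag),\qquad V=\sum_{\zeta\in Z}V_\zeta,\qquad
V_\zeta g(z)=\int_{I_\zeta}\ov a\,g\,c_\zeta\,k_{\psi_\zeta}(z)\,dm .
\]
Fix one of the three properties in the statement. Since $g\mapsto P_+(\ov ag)$ is a coisometry onto $\HH(\ov b)$, the operator $C_\phi:\HH(\ov b)\to\HH(b)$ has this property if and only if $V:L^2\to\HH(b)$ has it.

We show next that $V$ has the property if and only if every $V_\zeta$ has it. Fix $\zeta\in Z$. For $\alpha\in I_\zeta$, write
\[
\prod_{\eta\neq\zeta,\ \alpha\in I_\eta}\frac{t-\ov{\psi_\eta(\alpha)}}{\ov{\psi_\zeta(\alpha)}-\ov{\psi_\eta(\alpha)}}=\sum_{k<\#Z}\ell_k(\alpha)t^k,
\]
and put $\ell_k=0$ outside $I_\zeta$. The functions $\ell_k$ are bounded, because the compact sets $\psi_\eta(I_\eta)$ are disjoint. From $S^*k_w=\ov wk_w$ we obtain
\[
V_\zeta g=\sum_kS^{*k}V(\ell_kg).
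\]
As $S^*$ is bounded on $\HH(b)$, the property passes from $V$ to $V_\zeta$. The converse is obvious.

It remains to study $V_\zeta$. The map $f\mapsto(f,f^+)$ is an isometry of $\HH(b)$ into $H^2\oplus H^2$, and $k_w^+=\ov{\Phi(w)}k_w$. If $g$ vanishes near $\phi(\zeta)$, the integral defining $V_\zeta g$ converges in $\HH(b)$. For such $g$ and for $h_1,h_2\in H^2$,
\[
\langle V_\zeta g,h_1\rangle+\langle(V_\zeta g)^+,h_2\rangle=\int_{I_\zeta}g\,\ov a\,c_\zeta\,\ov{(h_1+\Phi h_2)\circ\psi_\zeta}\,dm .
\]
These $g$ are dense in $L^2$, and $g\mapsto V_\zeta g(z)$ is continuous for each $z\in\D$. By duality, $V_\zeta$ has the property if and only if the map
\[
(h_1,h_2)\longmapsto\Delta\cdot(h_1+\Phi h_2)\circ\psi_\zeta
\]
has it as an operator from $H^2\oplus H^2$ to $L^2(I_\zeta)$. This is the case if and only if the embedding $H^2\to L^2(\nu_\zeta)$ has it. Summing over $\zeta$ completes the proof.
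\end{proof}

The last assertion of Theorem~\ref{thm:analytic} answers the first question of \cite{AF} affirmatively. Their second question, whether $C_a$ is always compact on $\HH(b)$ for rational $b$, has a negative answer.

\begin{Example}
Take $b(z)=(1-z^2)/2$ and $\phi(z)=a(z)=(1+z^2)/2$, for which it is shown in \cite{AF} that $C_a$ is bounded but not Hilbert--Schmidt. Here $Z=\{1,-1\}$, $\phi(1)=1$ and $\Delta(1)=1$. Since $\psi_1$ is Lipschitz and $\psi_1(1)=1$, we have $\nu(\{|w-1|<\varepsilon\})\geq c\varepsilon$ for small $\varepsilon$. So $C_a$ is not compact on $\HH(b)$.
\end{Example}

For rational $b$, the symbol of a compact composition operator cannot fix a zero of $a$ on $\T$ \cite[Section 5]{AF}. This is false for zeros of infinite order.

\begin{Example}
Let $0<\beta<1$, $s(z)=(1+z)/(1-z)$ and $a=\frac12\exp(-s^\beta)$. Let $b$ be outer with $|b|^2=1-|a|^2$ on $\T$, so that $(a,b)$ is a corona pair. For $\phi(z)=(1+z)/2$ we have $Z=\{1\}$ and $\psi_1(\alpha)=1/(2\ov\alpha-1)$. Thus $s\circ\psi_1=(1+s)/2$ and $1-|\psi_1(\alpha)|^2\asymp|1-\alpha|^2$. As $\alpha\to1$,
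\[
\log\Big|\frac{a(\alpha)}{a(\psi_1(\alpha))}\Big|\sim-(1-2^{-\beta})\cos\frac{\pi\beta}2\,|s(\alpha)|^\beta .
\]
Hence $\int(1-|w|^2)^{-1}d\nu(w)<\infty$, and $C_\phi$ is Hilbert--Schmidt on $\HH(b)$ although $\phi(1)=1$.
\end{Example}

For rational $b$, every $\phi\in\HH(b)$ with $\|\phi\|_\infty<1$ gives a Hilbert--Schmidt operator \cite[Section 5]{AF}. For general $b$, the operator may be unbounded even when $\phi$ is a multiplier.

\begin{Example}
Let $\tau(z)=i(1+z)/(1-z)$ and $\mu=\exp(-i\log\tau-5\pi/4)$, with $0<\arg\tau<2\pi$. This function is analytic and bounded off the closed lower half of $\T$. Put $\phi=\mu|_\D$ and $h(z)=\ov{\mu(1/\ov z)}$ for $z\in\D$. Then $\|\phi\|_\infty=e^{-\pi/4}$, and $\phi=\ov h$ on the upper half of $\T$. Moreover, $h(r_j)=c:=e^{\pi/4}$ for a sequence $r_j\uparrow1$.

Let $b$ be outer, with $\Delta=\frac12$ on the lower half of $\T$ and $\Delta(e^{it})=\frac12\exp(-t^{-1/2})$ for $0<t<\pi$. Then $(\phi-\ov h)/\Delta$ is bounded, so $\phi\in\mathfrak M(\HH(b))$ by Theorem~\ref{thm:mult}.

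The function $1/(c-z)$ belongs to $\HH(b)$. Suppose that $1/(c-\phi)$ does too, and let $x=(1/(c-\phi),g)\in\DD(b)$. Multiplying the definition of $Jx$ by $c-\phi$ gives
\[
\ov b-(c-\ov h)Jx=(c-\phi)\ov ag+(\ov h-\phi)Jx\in\ov aL^2.
\]
Hence $b-(c-h)\ov{Jx}\in H^2\cap aL^2=aH^2$. Evaluating at $r_j$, we get $|b(r_j)|\leq C|a(r_j)|(1-r_j)^{-1/2}$. This is impossible, since $|b|\geq\sqrt3/2$ on $\D$ while $|a(r)|\leq\exp(-\delta(1-r)^{-1/2})$ for some $\delta>0$. So $C_\phi$ is unbounded on $\HH(b)$.
\end{Example}

The proof of Lemma~\ref{lem:lift} uses that $\phi$ is unimodular on $\T$, and the proof of Theorem~\ref{thm:analytic} uses its continuation across $\T$. The last example suggests that, in general, the symbol has to be given an exterior part, just as the weight was.

\begin{Question}
Let $b$ be non-extreme and let $\phi$ be an arbitrary analytic self-map of $\D$. Can the boundedness of $C_\phi$ on $\HH(b)$ be characterized by the existence of a suitable function in the exterior disk, as in Theorem~\ref{thm:main}?
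\end{Question}

\end{document}
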